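# Splitting of closed universes in vacuum general relativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct smooth compact Lorentzian four-manifolds with spacelike boundary that solve the vacuum Einstein equations and in which one closed universe splits into two. Such solutions exist for every cosmological constant, including zero, and for all numbers of incoming and outgoing universes whose sum is at least three. They are orientable and time-oriented, and their metrics are nowhere degenerate. Thus, without the generic condition in Tipler's theorem, even the vacuum equations do not preserve the connectedness of space. The solutions are obtained by gluing small black holes into the stationary region of a NUT metric with hyperbolic base.

## 1 Introduction and summary

Whether space can change its topology is an old global question in general relativity. Its standard example is the *trousers* process, in which a closed universe splits into two. To make the question precise, one asks for a compact connected time-oriented Lorentzian four-manifold whose boundary consists of spacelike initial and final three-manifolds. Without field equations, such a Lorentzian cobordism always exists [Rei63, Ger67]. Geroch showed that it contains closed timelike curves unless it is a product [Ger67]. Tipler showed that it is a product in any case if it satisfies the null energy condition and the null *generic condition*, which demands that every null geodesic feels a tidal force somewhere [Tip77]. See [Lar15] for a complete proof and [Bor94] for extensions. These results are often summarized by saying that Einstein's equations forbid topology change.

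The generic condition is not a consequence of Einstein's equations, however, so Tipler's theorem does not decide the vacuum case. Earlier constructions give up one of the requirements. The vacuum metrics of Horowitz [Hor91] degenerate on a set of measure zero. The cobordisms of Nardmann [Nar07, FN10] satisfy the dominant energy condition, but their boundaries are not spacelike. The smooth wormhole nucleation of [PSAKL25] violates the energy conditions. Making time periodic in an exact solution does give elementary vacuum cobordisms with one empty side, compare [GL98], but these are interval bundles and have at most two boundary components. We know of no published smooth vacuum solution in which a universe splits.

This paper answers the following two questions.

**(I)** Is there a smooth Ricci-flat Lorentzian cobordism from one closed universe to two?

**(II)** For a given cosmological constant, which numbers of incoming and outgoing universes can be joined by a connected vacuum cobordism with at least three boundary components?

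The answer to (I) is yes, and the answer to (II) is that there is no restriction. For example, let $Y$ be any non-trivial oriented circle bundle over a closed oriented surface of genus at least two. For every $\Lambda\in\mathbb R$ we obtain orientable solutions of $\mathrm{Ric}=\Lambda\mathbf g$ that realize the transitions
$$Y\longrightarrow Y\sqcup(S^1\times S^2)\qquad\text{and}\qquad S^1\times S^2\longrightarrow Y\sqcup Y .$$

The basic idea is to treat the region of closed timelike curves as a circle bundle with connection over a compact three-dimensional orbit space. Each boundary component of the orbit space is a Killing horizon. The metric extends across it in two ways, which produce either an incoming or an outgoing universe. This choice can be made separately at each horizon, as observed for Taub–NUT space in [Mis63, CI93]. The surface gravities are not required to agree. It therefore suffices to find a compact stationary solution with three or more horizons. We start from a NUT metric [NTU63] with two horizons and insert small Schwarzschild black holes where its lapse is maximal.

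The analysis uses several established techniques. These are the reduction of stationary metrics to a harmonic map [Ger71], DeTurck's gauge [DeT83], the maximum principle of Figueras, Lucietti and Wiseman [FLW11], and the usual weighted estimates of gluing theory. Hintz has glued small black holes into initial data and along timelike geodesics [Hin22, Hin24]. We need an exactly stationary solution, which leads to a different, elliptic problem.

Section 2 collects the stationary equations and the two model solutions. In Section 3 we fix a gauge and show that solutions of the gauge-fixed equations solve Einstein's equations. Section 4 carries out the gluing. In Section 5 we pass from the orbit space to spacetime and prove the main result, Theorem 5.3. Questions (I) and (II) are answered in Corollary 5.4.

Two technical proofs are postponed to appendices. Appendix A establishes linear rigidity of the models, by a variant of Israel's method of using the potential as a coordinate [Isr67]. Appendix B proves analyticity at the horizons, adapting [DK81] and the static argument of [Chr05].

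## 2 Preliminaries

### 2.1 Vacuum cobordisms and Seifert manifolds

**Definition 2.1.** A *vacuum cobordism* with cosmological constant $\Lambda$ is a compact connected four-manifold $W$ with a smooth time-oriented Lorentzian metric $\mathbf g$, such that $\mathrm{Ric}(\mathbf g)=\Lambda\mathbf g$ and $\partial W$ is spacelike. A boundary component is *incoming* if future-directed timelike vectors point into $W$ along it, and *outgoing* otherwise.

Let $Y$ be a closed connected oriented three-manifold with an effective circle action without fixed points. The quotient $B=Y/S^1$ is an oriented two-orbifold.

**Definition 2.2.** Let $\mathcal P\subset B$ be finite. The pair $(Y,\mathcal P)$ is *admissible* if the rational Euler number of $Y\to B$ is non-zero and there is a finite orbifold covering $B\to O$ of a hyperbolic sphere with three cone points, such that $\mathcal P$ is the preimage of one cone point.

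**Example 2.3.** (a) Taking $B=O$ gives admissible pairs with $|\mathcal P|=1$. This includes the Brieskorn homology spheres with three singular fibres, other than the Poincaré sphere.

(b) Let $k\geq1$, let $j\geq5$ be odd, and let $B$ be the compact Riemann surface of the curve $v^{2k}=1-u^{jk}$. The function $u^{jk}$ is a Galois covering of the sphere of degree $2jk^2$. It is branched over $0,1,\infty$ with orders $jk,\,2k,\,2jk$. Hence $\infty$ has $k$ preimages, and every non-trivial oriented circle bundle over $B$ gives an admissible pair with $|\mathcal P|=k$. For $k=1$ the genus is $(j-1)/2$, so every genus at least two occurs.

We fix an admissible pair from now on. Choose a torsion-free normal subgroup of finite index in the triangle group of $O$ that is contained in the orbifold group of $B$. It defines a closed hyperbolic surface $(S,\gamma)$ and finite groups $G'\subseteq G$ of orientation preserving isometries with
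$$B=S/G',\qquad O=S/G .$$
The preimage $\widetilde{\mathcal P}\subset S$ of $\mathcal P$ is a $G$-orbit with non-trivial stabilizers. We shall use the following fact:

$$\text{every $G$-invariant trace-free, divergence-free symmetric 2-tensor on $S$ vanishes.}\tag{2.1}$$

Indeed, such a tensor is the real part of an invariant holomorphic quadratic differential. This descends to a quadratic differential on the sphere with at most three poles, all simple, which must be zero.

### 2.2 Stationary metrics

Let $(Q,h)$ be an oriented Riemannian three-manifold with a function $N>0$. Consider
$$\mathbf g=-N^2(dt+A)^2+h ,\qquad F=dA .$$
With $e_0=N^{-1}\partial_t$, the standard Kaluza–Klein formulas read
$$\mathrm{Ric}(e_0,e_0)=\frac{\Delta_hN}{N}+\tfrac14N^2F_{ij}F^{ij},\qquad \mathrm{Ric}_{ij}=\mathrm{Ric}(h)_{ij}-\frac{\nabla_i\nabla_jN}{N}+\tfrac12N^2F_{ik}F_j{}^k .$$
The mixed components vanish exactly when $N^3\star_hF$ is closed. We therefore introduce a twist potential $\psi$ and set
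$$F=N^{-3}\star_hd\psi .\tag{2.2}$$

It is convenient to combine $h$ and $N$ into the static *Riemannian* metric $g=N^2d\tau^2+h$ on $\mathbb R\times Q$. Define
$$T=\tfrac12N^{-4}\big(|d\psi|^2N^2d\tau^2-|d\psi|^2h+d\psi\otimes d\psi\big).$$
By the formulas above, $F$ is closed and $\mathrm{Ric}(\mathbf g)=\Lambda\mathbf g$ if and only if
$$\mathrm{Ric}(g)=\Lambda g+T,\qquad \mathrm{div}_g(N^{-4}\nabla\psi)=0 .\tag{2.3}$$
Direct computation gives, for all $(g,\psi)$ and all $X$ tangent to $Q$,
$$T(X,X)\leq0,\qquad \mathrm{div}_g\big(T-\tfrac12(\mathrm{tr}\,T)g\big)=\tfrac12\,\mathrm{div}_g(N^{-4}\nabla\psi)\,d\psi .\tag{2.4}$$

For $\Lambda=0$ there is a well-known equivalent form of (2.3) [Ger71]. Put $f=N^2$ and $\tilde h=fh$. Regard $\mathcal E=(\psi,f)$ as a map to the upper half plane with metric $g_{\mathbb H}=f^{-2}(d\psi^2+df^2)$. Then (2.3) says that
$$\mathcal E\text{ is harmonic with respect to }\tilde h,\qquad \mathrm{Ric}(\tilde h)=\tfrac12\mathcal E^*g_{\mathbb H}.\tag{2.5}$$

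### 2.3 Horizons

We now allow $Q$ to have compact boundary, on which $N$ vanishes. For each boundary component $\Sigma$, called a *horizon*, we fix a number $\kappa>0$ and a collar with coordinates $(x,y)\in[0,\epsilon)\times\Sigma$. The complex coordinate $z=xe^{i\kappa\tau}$ defines the *horizon chart* $D^2\times\Sigma$.

**Definition 2.4.** Consider a tensor field on $\mathbb R\times\mathrm{int}\,Q$ that is invariant under $\tau\mapsto\pm\tau+\text{const}$. It is *regular* if it extends smoothly to every horizon chart. A pair $(g,\psi)$ is regular if $g$ is a regular metric and, near each horizon, $\psi$ is a constant plus $x^4$ times a regular function. Regular objects of class $C^{l,\alpha}$, with $\alpha\in(0,1)$ fixed, are defined in the same way.

Different horizon charts use different periods of $\tau$. This is harmless because all fields are independent of $\tau$. Local elliptic theory, the maximum principle and integration by parts with respect to $N\,d\mathrm{vol}_h$ apply at a horizon as they do at an interior point.

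Regular functions are even in $x$. Conversely, an even $C^{l,\alpha}$ function of $(x,y)$ defines a radial $C^{l,\alpha}$ function on $D^d\times\Sigma$ for every $d$, with equivalent norms. This standard fact follows from the formula for radial derivatives in [LZ94]. Regular vector fields are tangent to $Q$, and on $\Sigma$ they are tangent to $\Sigma$. For a regular metric, $h_{xx}$ and $h_{ab}$ are even, $h_{xa}$ is odd, and
$$N^2=x^2\nu,\qquad \nu\text{ even},\qquad \nu=\kappa^2h_{xx}\ \text{ on }\Sigma .\tag{2.6}$$

### 2.4 Two model solutions

Both of the following are regular solutions of (2.3) with $\Lambda=0$.

**Example 2.5 (Hyperbolic NUT).** On $Q_0=S\times[-1,1]$, with coordinate $r$ on the interval, set
$$N_0^2=\frac{1-r^2}{1+r^2},\qquad h_0=\frac{dr^2}{N_0^2}+(1+r^2)\gamma,\qquad \psi_0=\frac{2r}{1+r^2}.$$
The two horizons $r=\pm1$ have $\kappa=\frac12$, with $x^2=1\mp r$. Near them $\psi_0=\pm(1-N_0^4)^{1/2}$.

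The group $\Gamma=G\times\mathbb Z_2$ acts on $Q_0$, where $\mathbb Z_2$ reflects $r$. We let this reflection act on twist potentials with an additional minus sign. Then (2.3) is equivariant and $(g_0,\psi_0)$ is invariant.

**Example 2.6 (Schwarzschild).** On $\{w\in\mathbb R^3:|w|\geq m/2\}$ set $\psi=0$ and
$$g^{\rm S}_m=\Big(\frac{2|w|-m}{2|w|+m}\Big)^2d\tau^2+\Big(1+\frac m{2|w|}\Big)^4|dw|^2 .$$
The horizon has $\kappa=1/(4m)$, with $x=\log(2|w|/m)$.

## 3 Gauge fixing

In this section we turn (2.3) into an elliptic system. Fix a smooth regular reference pair $(\bar g,\bar\psi)$ with lapse $\bar N$. Our unknown is $u=(q,\chi)$, where $q$ is a regular symmetric 2-tensor and $\chi$ is a regular function. We write
$$g=\bar g+q,\qquad\psi=\bar\psi+\bar N^4\chi .$$
In particular, the surface gravities $\kappa$ and the boundary values of $\psi$ are held fixed.

Let $\xi^\mu=g^{\rho\sigma}(\nabla^g-\nabla^{\bar g})^\mu_{\rho\sigma}$ be DeTurck's vector field, and define
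$$\Phi_\Lambda(u)=\Big(\mathrm{Ric}(g)-\tfrac12\mathcal L_\xi g-T-\Lambda g,\ \ \mathrm{div}_g(N^{-4}\nabla\psi)\Big),\qquad L=D\Phi_0(0).$$

**Lemma 3.1.** *Let $Q$ be compact.*

*(i) Wherever $g$ is positive definite, $\Phi_\Lambda$ is a smooth map from regular $C^{2,\alpha}$ pairs to regular $C^{0,\alpha}$ pairs. Its zeros are smooth.*

*(ii) The operator $L$ is Fredholm of index zero, also on the pairs invariant under a finite symmetry group of $(\bar g,\bar\psi)$.*

*Proof.* Only the horizons need attention. Write $\psi=\text{const}+x^4\zeta$ there. Then $d\psi=x^2\omega$ with $\omega=4\zeta\,x\,dx+x^2d\zeta$. With the regular 1-form $\vartheta=g(\partial_\tau,\cdot)$ we have
$$T=\nu^{-2}\Big(\nu^{-1}|4\zeta\,dx+x\,d\zeta|_h^2\ \vartheta\otimes\vartheta-\tfrac12|\omega|^2g+\tfrac12\omega\otimes\omega\Big).$$
This is regular. It involves no derivatives of $g$ and one derivative of $\zeta$.

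Next put $J=(\nu\det h)^{1/2}$ and $b^{ij}=J\nu^{-2}h^{ij}$. The second component of $\Phi_\Lambda$ equals
$$J^{-1}\Big(\partial_i(b^{ij}\partial_j\zeta)+\frac5x\,b^{xj}\partial_j\zeta+\frac4x(\partial_ib^{ix})\,\zeta\Big).\tag{3.1}$$
The functions $\partial_x\zeta$, $b^{xa}$ and $\partial_ib^{ix}$ are odd, and dividing an odd function by $x$ costs one derivative. This proves the mapping property.

Since $\partial_x^2+5x^{-1}\partial_x$ is the radial Laplacian of $\mathbb R^6$, (3.1) is an elliptic operator on $D^6\times\Sigma$ applied to the radial function $\zeta$. Its coefficients are $C^{l-2,\alpha}$ if $g\in C^{l,\alpha}$. Suppose that $u$ is a zero of class $C^{l,\alpha}$, with $l\geq2$. The first equation gives $g\in C^{l+1,\alpha}$ by Schauder theory on $D^2\times\Sigma$. The second then gives $\zeta\in C^{l+1,\alpha}$ by Schauder theory on $D^6\times\Sigma$. This proves (i).

The same formulas show that
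$$L(q,\chi)=\big(\tfrac12\nabla^*\nabla q+P_1(q,\chi),\ \ \mathcal B\chi+P_2q\big),\qquad \mathcal B\chi=\bar N^{-5}\mathrm{div}_{\bar h}(\bar N^5\nabla\chi)+4\frac{\Delta_{\bar h}\bar N}{\bar N}\chi .\tag{3.2}$$
Here $P_1:C^{1,\alpha}\to C^{0,\alpha}$ and $P_2:C^{2,\alpha}\to C^{0,\alpha}$ are local and bounded.

For large $c$, the operators $\nabla^*\nabla+c$ and $c-\mathcal B$ are isomorphisms $C^{2,\alpha}\to C^{0,\alpha}$. To see this, apply the Lax–Milgram lemma with the measures $\bar N\,d\mathrm{vol}_{\bar h}$ and $\bar N^5d\mathrm{vol}_{\bar h}$, followed by elliptic regularity in the two kinds of charts. Thus $L$ is a compact perturbation of a triangular isomorphism. All these operators are equivariant, which proves (ii). ∎

The contracted Bianchi identity and (2.4) show that every zero of $\Phi_\Lambda$ satisfies
$$\Delta_g\xi+\mathrm{Ric}(g)\,\xi=0 .\tag{3.3}$$
The sign in (2.4) lets us conclude that $\xi$ vanishes, by the argument of [FLW11].

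**Lemma 3.2.** *Let $Q$ be compact and connected, with a horizon of non-zero Euler characteristic.*

*(i) If $(g,\psi)$ is a regular solution of (2.3) with $\Lambda=0$, there is $c>0$ such that all regular vector fields satisfy*
$$\int_Q\big(|\nabla X|^2-\mathrm{Ric}(X,X)\big)N\,d\mathrm{vol}_h\ \geq\ c\int_Q|X|^2N\,d\mathrm{vol}_h .$$

*(ii) If $\Phi_0(u)=0$, then $\xi=0$, and hence $(g,\psi)$ solves (2.3).*

*Proof.* A regular vector field is tangent to the given horizon, so it has a zero there. Hence a parallel regular vector field vanishes identically. Together with (2.4) and Rellich's theorem, this proves (i).

For (ii), insert $\mathrm{Ric}(g)=T+\frac12\mathcal L_\xi g$ into (3.3). This gives
$$\Delta_g|\xi|^2+\xi(|\xi|^2)=2|\nabla\xi|^2-2T(\xi,\xi)\geq0 .$$
By the strong maximum principle, $|\xi|^2$ is constant. Thus $\xi$ is parallel, and so it vanishes. ∎

We shall also need that the two models have no symmetric infinitesimal deformations. This is proved in Appendix A.

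**Proposition 3.3.** *Let $u=(q,\chi)$ be smooth and regular with $Lu=0$. Then $u=0$ in each of the following cases.*

*(a) The reference pair is the hyperbolic NUT solution and $u$ is $G$-invariant.*

*(b) The reference pair is the Schwarzschild solution with $m=1$, we have $|u|=O(|w|^{-1/2})$, and $q$ is invariant under a finite subgroup of $O(3)$ that fixes no non-zero vector.*

## 4 Gluing of small black holes

We now add horizons to the hyperbolic NUT solution by inserting a black hole of small mass $m$ at each point of $\widetilde{\mathcal P}\times\{0\}$. Throughout this section, $C$ denotes constants independent of $m$.

### 4.1 Approximate solution

Let $w$ be normal coordinates of $h_0$ at any one of these points. Its stabilizer in $\Gamma$ acts linearly on $w$. It contains a non-trivial rotation about the $r$-axis and the reflection of that axis, so it fixes no non-zero vector. Moreover,
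$$g_0=d\tau^2+|dw|^2+O(|w|^2),\qquad\psi_0=O(|w|).$$

Let $Q_m$ be $Q_0$ with the balls $\{|w|<m/2\}$ removed. Choose a smooth function $\eta$ of $|w|/\sqrt m$, with values in $[0,1]$, that equals $0$ for $|w|\leq\sqrt m$ and $1$ for $|w|\geq2\sqrt m$. Near each ball put
$$\bar g=\eta g_0+(1-\eta)g^{\rm S}_m,\qquad\bar\psi=\eta\psi_0 ,$$
and elsewhere put $(\bar g,\bar\psi)=(g_0,\psi_0)$. This is a regular $\Gamma$-invariant pair on $Q_m$. We take it as reference pair and denote the resulting linearization by $L_m$.

Fix a continuous $\Gamma$-invariant function $\varrho$ on $Q_0$ that equals $|w|$ near the gluing points and is positive elsewhere. Define
$$\|u\|_{l,\delta}=\sum_{j\leq l}\sup\varrho^{\delta+j}|\nabla^ju|+\sup\varrho^{\delta+l+\alpha}[\nabla^lu]_\alpha .$$
Norms and derivatives refer to $\bar g$. The Hölder seminorm is taken on balls whose radius is a small fixed multiple of $\varrho$. Let $\mathcal X_m$ and $\mathcal Y_m$ be the spaces of $\Gamma$-invariant regular pairs with norms $\|\cdot\|_{2,1/2}$ and $\|\cdot\|_{0,5/2}$, respectively.

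Rescaling $g$ by $c^{-2}$ and $\tau$ by $c^{-1}$ leaves $N$ and $\psi$ unchanged and multiplies the pointwise norm of $\Phi_0$ by $c^2$. After rescaling with $c=\varrho(p)$, the reference pair has uniformly bounded geometry of every order on a chart of fixed size about $p$. Near the horizons it is exactly one of the two models. Consequently, all local estimates are uniform in $p$ and $m$.

**Lemma 4.1.** *Write $\Phi_0(u)=\Phi_0(0)+L_mu+R(u)$. Then $\|\Phi_0(0)\|_{\mathcal Y_m}\leq Cm^{3/4}$. There is $c>0$, independent of $m$, such that for $\|u\|_{\mathcal X_m},\|u'\|_{\mathcal X_m}\leq c\,m^{1/2}$,*
$$\|R(u)-R(u')\|_{\mathcal Y_m}\leq Cm^{-1/2}\big(\|u\|_{\mathcal X_m}+\|u'\|_{\mathcal X_m}\big)\|u-u'\|_{\mathcal X_m}.\tag{4.1}$$

*Proof.* The error $\Phi_0(0)$ is supported in the annuli $\sqrt m\leq|w|\leq2\sqrt m$. There the rescaled reference pair differs from the flat solution by $O(\sqrt m)$, with all derivatives. Hence $\varrho^2\Phi_0(0)=O(\sqrt m)$ in the rescaled $C^{0,\alpha}$ norm. The remaining weight $\varrho^{1/2}$ contributes $m^{1/4}$.

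On the rescaled chart about $p$, the $C^{2,\alpha}$ norm of $u$ is at most $C\varrho(p)^{-1/2}\|u\|_{\mathcal X_m}$. Since $\varrho\geq m/2$, Taylor's theorem on these charts gives (4.1). ∎

### 4.2 Linear estimate

**Proposition 4.2.** *For small $m$, the operator $L_m:\mathcal X_m\to\mathcal Y_m$ is invertible and $\|L_m^{-1}\|\leq C$.*

*Proof.* By Lemma 3.1, it suffices to prove $\|u\|_{\mathcal X_m}\leq C\|L_mu\|_{\mathcal Y_m}$. Apply the local Schauder estimates first to $q$ and then to $\chi$ in (3.2), and absorb $P_1$ by interpolation. This yields
$$\|u\|_{\mathcal X_m}\leq C\big(\|L_mu\|_{\mathcal Y_m}+\sup\varrho^{1/2}|u|\big).$$

Suppose that the claim fails. Then there are $m_j\to0$ and $u_j$ with $\|u_j\|_{\mathcal X_{m_j}}=1$ and $\|L_{m_j}u_j\|_{\mathcal Y_{m_j}}\to0$. There are also points $p_j$ at which $\varrho^{1/2}|u_j|$ is bounded away from zero. Put $\varrho_j=\varrho(p_j)$. After passing to a subsequence, one of three cases occurs. In each case we take a further subsequence converging in $C^2_{\rm loc}$.

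*Case 1: $\varrho_j$ is bounded away from zero.* The limit is a non-zero invariant solution of $Lu=0$ on the NUT model minus the gluing points, with $|u|\leq\varrho^{-1/2}$. Cutting off a test function at distance $\epsilon$ from these points produces an error $O(\epsilon^{3-2-1/2})$. Hence $u$ is a distributional solution across them and is smooth. This contradicts Proposition 3.3(a).

*Case 2: $\varrho_j/m_j$ is bounded.* Rescale lengths by $m_j^{-1}$ and multiply $u_j$ by $m_j^{1/2}$. The limit is a non-zero regular solution on the Schwarzschild model of mass one, with $|u|\leq|w|^{-1/2}$. It is invariant under the stabilizer of a gluing point. This contradicts Proposition 3.3(b).

*Case 3: $\varrho_j\to0$ and $\varrho_j/m_j\to\infty$.* Rescale lengths by $\varrho_j^{-1}$ and multiply $u_j$ by $\varrho_j^{1/2}$. The reference pairs converge to the flat solution with $\psi=0$. The components of the non-zero limit are therefore harmonic on $\mathbb R^3\setminus\{0\}$ and $O(|w|^{-1/2})$. The singularity is removable and the functions decay, so they vanish. This is again a contradiction. ∎

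### 4.3 Nonlinear problem

By Lemma 4.1 and Proposition 4.2, the map
$$u\longmapsto-L_m^{-1}\big(\Phi_0(0)+R(u)\big)$$
preserves a ball of radius $Cm^{3/4}$ in $\mathcal X_m$ when $m$ is small. Its Lipschitz constant there is $O(m^{1/4})$, so it has a fixed point $u_m$. We have $|u_m|=O(m^{1/4})$ pointwise, so $\bar g+q$ is positive definite. By Lemmas 3.1 and 3.2(ii), $u_m$ defines a smooth solution of (2.3) with $\Lambda=0$.

Now fix such an $m$. By (4.1), $D\Phi_0(u_m)$ differs from $L_m$ by an operator of norm $O(m^{1/4})$, so we may assume that it is invertible. The implicit function theorem provides zeros of $\Phi_\Lambda$ near $u_m$ for small $|\Lambda|$.

The inequality of Lemma 3.2(i) persists, with a smaller constant, under $C^2$-small changes of the regular metric. Hence (3.3) implies $\xi=0$ for these zeros as well. We have proved the following.

**Proposition 4.3.** *There are $m>0$ and $\Lambda_0>0$ such that, for $|\Lambda|<\Lambda_0$, the equations (2.3) have a smooth regular $\Gamma$-invariant solution on $Q_m$. It satisfies $\psi=\pm1$ on $S\times\{\pm1\}$ and $\psi=0$ on the spherical horizons.*

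## 5 Vacuum cobordisms

It remains to turn a solution from Proposition 4.3 into a compact spacetime. We extend its coefficients beyond the horizons, choose a circle bundle with curvature $F$, and then extend the Lorentzian metric.

### 5.1 Extension of the orbit space

The following is proved in Appendix B.

**Proposition 5.1.** *Let $(g,\psi)$ be a smooth regular solution of (2.3), and let $\Sigma$ be a horizon. Use the Gaussian collar of $\Sigma$ and put $s=x^2$, so that*
$$h=\frac{ds^2}{4s}+\gamma_s,\qquad N^2=s\nu,\qquad\nu|_{s=0}=\kappa^2 .$$
*Then $\gamma_s$, $\nu$ and $F$ are real analytic in $(s,y)$ up to $s=0$, where $y$ are isothermal coordinates on $\Sigma$.*

Choose $\epsilon>0$ such that these fields extend analytically to $s\geq-\epsilon$ at every horizon, with $\nu$ and $\gamma_s$ positive. Attaching the collars $[-\epsilon,0]\times\Sigma$ to $Q_m$ gives a compact manifold $Q^+$, on which we use $s$ as a smooth coordinate. The $\Gamma$-action extends to $Q^+$, and $F$ is a smooth closed invariant 2-form on it. The manifold $Q^+$ is equivariantly diffeomorphic to $S\times[-1,1]$ with the balls removed. Let $\pi:Q^+\to S$ be the resulting projection.

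**Lemma 5.2.** *The class $[F]\in H^2(Q^+;\mathbb R)$ is the pullback along $\pi$ of a non-zero class on $S$.*

*Proof.* The reflection in $\Gamma$ reverses the orientation of $Q_m$ and the sign of $\psi$, so it preserves $F$ by (2.2). It maps each spherical horizon to itself and reverses its orientation. Hence $F$ has zero flux through the spheres.

The fluxes through $S\times\{1\}$ and $S\times\{-1\}$ therefore have a common value $\mathcal F$. By Stokes' theorem,
$$2\mathcal F=\int_{\partial Q_m}\psi F=\int_{Q_m}N^{-3}|d\psi|^2\,d\mathrm{vol}_h>0 .$$
The claim follows because $S\times\{1\}$ and the spheres span $H_2(Q^+;\mathbb R)$. ∎

### 5.2 Circle bundle

The pullback of $Y\to B$ to $S$ is a $G'$-equivariant principal circle bundle $\widetilde Y\to S$. The group $G'$ acts freely on $\widetilde Y$ with quotient $Y$, and the Euler number of $\widetilde Y$ is non-zero. Set
$$\widetilde W=\pi^*\widetilde Y,\qquad W=\widetilde W/G' .$$
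Then $W$ is diffeomorphic to $Y\times[-1,1]$ with open tubular neighbourhoods of the circle orbits over $\mathcal P\times\{0\}$ removed. Since $Y$ is orientable, each such neighbourhood has boundary $S^1\times S^2$.

Let $\theta_0$ be the pullback of a $G'$-invariant connection on $\widetilde Y$. By Lemma 5.2,
$$F=c\,d\theta_0+d\sigma$$
for some constant $c\neq0$ and some 1-form $\sigma$ on $Q^+$. By averaging, we may take $\sigma$ to be $G'$-invariant. Put $\theta=c\,\theta_0+\sigma$, so that $d\theta=F$. Let $K$ be the multiple of the generator of the circle action for which $\theta(K)=1$.

### 5.3 Lorentzian metric

Assign a sign $\varepsilon=\pm1$ to each boundary component of $W$, and hence to each horizon. Choose a smooth $G'$-invariant function $\lambda$ on $\mathrm{int}\,Q_m$ that equals $-\frac{\varepsilon}{2\kappa}\log s$ near each horizon. Over $\mathrm{int}\,Q_m$, define
$$\mathbf g=-N^2(\theta+d\lambda)^2+h .$$
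By Section 2.2, this metric satisfies $\mathrm{Ric}(\mathbf g)=\Lambda\mathbf g$. Near a horizon it reads
$$\mathbf g=-s\nu\,\theta^2+\frac{\varepsilon\nu}{\kappa}\,\theta\,ds+\frac{1-\kappa^{-2}\nu}{4s}\,ds^2+\gamma_s .\tag{5.1}$$

The coefficient of $ds^2$ is analytic because $\nu=\kappa^2$ at $s=0$. The $(\theta,ds)$-block has determinant $-\nu/4<0$. Thus (5.1) extends $\mathbf g$ to a smooth $G'$-invariant Lorentzian metric on all of $\widetilde W$.

Since $F$ is analytic on the collars, there are local trivializations in which $\theta$, and hence $\mathbf g$, is analytic. The equation $\mathrm{Ric}(\mathbf g)=\Lambda\mathbf g$ therefore continues to hold for $s\leq0$.

Inverting (5.1) gives
$$\mathbf g(\nabla s,\nabla s)=4s,\qquad\nabla s=\frac{2\varepsilon}{\kappa}K\quad\text{at }s=0 .$$
In particular, the boundary $\{s=-\epsilon\}$ is spacelike. Consider the vector field that equals $K$ over $Q_m$ and $\frac{\varepsilon\kappa}2\nabla s$ on the attached collars. It is continuous, causal and nowhere zero, so it defines an invariant time orientation. For $s<0$, the derivative of $s$ along it is $2\varepsilon\kappa s$. Hence the boundary component is outgoing if $\varepsilon=1$ and incoming if $\varepsilon=-1$.

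The metric and the time orientation descend to $W$. Multiplying $\mathbf g$ by a positive constant divides $\Lambda$ by that constant, so the interval $|\Lambda|<\Lambda_0$ yields all real values. This proves our main result.

**Theorem 5.3.** *Let $(Y,\mathcal P)$ be admissible, let $k=|\mathcal P|$, and let $\Lambda\in\mathbb R$. Let $W$ be obtained from $Y\times[-1,1]$ by removing open tubular neighbourhoods of the circle orbits over $\mathcal P\times\{0\}$. Its boundary consists of two copies of $Y$ and $k$ copies of $S^1\times S^2$. For every division of these components into incoming and outgoing ones, $W$ carries the structure of a vacuum cobordism with cosmological constant $\Lambda$ that realizes this division.*

Example 2.3 now gives the answers to (I) and (II).

**Corollary 5.4.** *Let $\Lambda\in\mathbb R$.*

*(i) Let $Y$ be a non-trivial oriented circle bundle over a closed oriented surface of genus at least two, or a Brieskorn homology sphere as in Example 2.3(a). There are orientable vacuum cobordisms with cosmological constant $\Lambda$ from $Y$ to $Y\sqcup(S^1\times S^2)$, and from $S^1\times S^2$ to $Y\sqcup Y$.*

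*(ii) For all integers $n_-,n_+\geq0$ with $n_-+n_+\geq3$, there is an orientable vacuum cobordism with cosmological constant $\Lambda$ that has exactly $n_-$ incoming and $n_+$ outgoing boundary components.*

**Remark 5.5.** Products with flat tori give Ricci-flat trousers in every spacetime dimension at least four.

**Remark 5.6.** The orbits of $K$ over $\mathrm{int}\,Q_m$ are closed timelike curves, as Geroch's theorem requires. The generic condition fails along the generators of the compact Killing horizons $\{s=0\}$, so there is no conflict with Tipler's theorem. We make no claim of stability.

**Remark 5.7.** We have not determined which three-manifolds can occur in a splitting. Some restriction is to be expected, since non-degenerate compact Cauchy horizons in Ricci-flat spacetimes are Seifert manifolds, lens spaces or torus bundles [RB20]. The covering $B\to O$ in Definition 2.2 only serves to remove the deformations of the hyperbolic surface and the translations of the black holes.

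## Appendix A. Linear rigidity of the models

We prove Proposition 3.3, treating both cases together. Dots denote the variations defined by $u$. In case (b), interior estimates give $|\nabla^ju|=O(|w|^{-1/2-j})$ for all $j$.

In case (b), put $r=|w|+1/(4|w|)\geq1$ and let $\gamma$ be the round metric on $S^2$. In both cases
$$\tilde h=dr^2+a^2\gamma,\qquad a^2=|1-r^2| .$$
Near a horizon, the regular functions are the smooth functions of $(r,y)$. The map $\mathcal E$ runs along a geodesic of $\mathbb H$ with arc length parameter $2U$:

- in case (a), $\mathcal E=(\tanh2U,\ \mathrm{sech}\,2U)$ with $U=\mathrm{artanh}\,r$;
- in case (b), $\mathcal E=(0,\ e^{2U})$ with $U=\frac12\log\frac{r-1}{r+1}$.

In both cases $a^2U'=1$.

**Step 1: The gauge condition.** Linearizing the identity behind (3.3) gives $\Delta\dot\xi+\mathrm{Ric}\,\dot\xi=0$. In case (a), Lemma 3.2(i) implies $\dot\xi=0$. In case (b), $|\dot\xi|^2$ is subharmonic and decays, so again $\dot\xi=0$. Thus $u$ solves the linearization of (2.5).

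**Step 2: Variations normal to the geodesic.** In Fermi coordinates about the geodesic, $g_{\mathbb H}=4\cosh^2\!\beta\,dU^2+d\beta^2$. Here $\sinh\beta$ equals $(f^2+\psi^2-1)/(2f)$ in case (a) and $\psi/f$ in case (b). The $\beta$-component of the linearized harmonic map equation is
$$\Delta_{\tilde h}\dot\beta=4|dU|_{\tilde h}^2\,\dot\beta .$$
At a horizon, $\dot f=O(x^2)$ and $\dot\psi=O(x^4)$, so $\dot\beta\to0$. In case (b), $\dot\beta$ also decays at infinity. The maximum principle gives $\dot\beta=0$. What remains is the linearization of the static system
$$\mathrm{Ric}(\tilde h)=2\,dU\otimes dU,\qquad\Delta_{\tilde h}U=0 .\tag{A.1}$$

**Step 3: Adapted gauge.** For any regular vector field $X$, the variation $(\mathcal L_Xg,X\psi)$ is regular and solves the linearized equations (2.3). We subtract such variations from $u$, keeping $G$-invariance in case (a).

The function $\dot U$ is regular. Indeed, $\dot f/f=\dot U\,d(\log f)/dU$, and the last factor is regular and non-zero at the horizons. Subtracting the variation of $X_1=a^2\dot U\,\partial_r$ makes $\dot U$, and hence $\dot f$ and $\dot\psi$, vanish.

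The mixed components $\dot h(\partial_r,\partial_{y^b})$ are smooth in $(r,y)$ up to the horizons. We remove them with a regular vector field tangent to the level sets of $r$, obtained by integrating in $r$. Then
$$\dot{\tilde h}=2v\,dr^2+a^2\dot\gamma_r .$$
Since $\dot f=0$, linearizing (2.6) shows that $v=0$ on the horizons. In case (b), the contribution of $X_1$ to $v$ is $-\partial_r(a^2\dot U)$, so $v=O(r^{1/2})$.

**Step 4: Variations of the level sets.** Consider a metric $e^{2\phi}dr^2+a^2\gamma_r$, with $U=U(r)$ fixed. Let $n$ be the unit normal of the level sets, $\mathrm{II}$ their second fundamental form and $H$ their mean curvature. In the background, $H_0=2a'/a$ and $\mathrm{II}$ is pure trace. The linearization of $\Delta_{\tilde h}U=0$ is $\frac12\partial_r\mathrm{tr}_\gamma\dot\gamma_r=\partial_rv$, which gives
$$\dot H=\partial_rv-H_0v .$$
By (A.1), the Riccati equation reads
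$$-n(H)-|\mathrm{II}|^2-e^{-\phi}\Delta_{a^2\gamma_r}e^\phi=2e^{-2\phi}U'^2 .$$
To first order $|\mathrm{II}|^2=\frac12H^2$, and the background satisfies $-H_0'-\frac12H_0^2=2U'^2$. The linearized equation therefore reduces to
$$\partial_r^2v+a^{-2}\Delta_\gamma v=0 .$$
In case (a), the maximum principle gives $v=0$. In case (b), comparison with the solutions $\pm\epsilon(r-1)$, for every $\epsilon>0$, gives $v=0$.

It follows that $\dot H=0$ and that $\partial_r\dot\gamma_r$ is trace-free. By the linearized Codazzi equation it is also divergence-free. It vanishes by (2.1) in case (a), and because the surface is a sphere in case (b). Thus $\dot\gamma$ is independent of $r$. The linearized Gauss equation now shows that $\dot\gamma$ does not change the Gauss curvature $\mathcal K=\mp1$ of $\gamma$.

The trace-free, divergence-free part of $\dot\gamma$ vanishes for the same reasons. Hence $\dot\gamma=\mathcal L_Z\gamma+\mu\gamma$ with
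$$\Delta_\gamma\mu+2\mathcal K\mu=0 .$$
In case (a), this forces $\mu=0$. In case (b), $\mu$ is a first spherical harmonic, so $\mu\gamma=-\frac12\mathcal L_{\nabla\mu}\gamma$.

We conclude that the original variation is $(\mathcal L_Xg,X\psi)$ for a regular vector field $X$. By averaging, we may assume that $X$ is invariant under the given finite group.

**Step 5: Elimination of $X$.** The condition $\dot\xi=0$ from Step 1 becomes $\Delta X+\mathrm{Ric}\,X=0$. In case (a), Lemma 3.2(i) gives $X=0$.

In case (b), we have $\chi=0$, and it remains to show that $X$ is a Killing field. The tensor $\nabla^2X$ is a linear expression in $\nabla q$ and in the curvature applied to $X$. The curvature is $O(r^{-3})$. Integrating along radial geodesics therefore gives $X=O(r)$, then $\nabla^2X=O(r^{-3/2})$, and then $\nabla X=O(1)$.

In the coordinates $w$, it follows that $\partial^2X=O(r^{-3/2})$ and $\partial X=M+O(r^{-1/2})$ for a constant matrix $M$. This matrix is skew because $q\to0$. Subtract the invariant Killing field $Mw$ from $X$. Now $X=O(r^{1/2})$, and $\Delta X=0$ implies
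$$\Delta_{\mathbb R^3}X^i=O(r^{-5/2}).$$
The Newtonian potential of the right-hand side is $O(r^{-1/2})$. The remainder is harmonic near infinity and grows sublinearly, so it tends to a constant. Hence $X$ tends to a constant vector, which vanishes by invariance. Finally, $|X|^2$ is subharmonic and decays, so $X=0$. ∎

## Appendix B. Analyticity at the horizons

We prove Proposition 5.1. The tool is Morrey's theorem that smooth solutions of real analytic elliptic systems are real analytic [Mor58]. We apply it to a complex-valued metric on the horizon chart.

In the notation of Lemma 3.1,
$$F=\nu^{-3/2}\star_h(4\zeta\,dx+x\,d\zeta).$$
The components $F_{ab}$ are even and the components $F_{xa}$ are odd. Thus $F$ is a smooth closed form in $(x^2,y)$. Near a given point of $\Sigma$, we may write $F=dA$ with $A$ regular.

Consider
$$\mathsf g=N^2(d\tau+iA)^2+h .$$
This is a smooth complex symmetric tensor on the horizon chart, and it agrees with $g$ along $\{z=0\}$. It arises from $-N^2(dt+A)^2+h$ by the substitution $t=-i\tau$. As no coefficient depends on $t$, it satisfies $\mathrm{Ric}(\mathsf g)=\Lambda\mathsf g$. Its Laplacian $\Box$ is elliptic near $\{z=0\}$.

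Take a small coordinate ball centred at the given point. Solve the Dirichlet problems for $\Box$ on this ball with boundary values $z,\bar z,y^1,y^2$. After rescaling the ball to unit size, $\Box$ is a small perturbation of a real elliptic operator with constant coefficients. The solutions are therefore unique, smooth, and $C^2$-close to the coordinate functions.

The operator $\Box$ commutes with rotations of $z$. It also commutes with complex conjugation combined with $\tau\mapsto-\tau$. By uniqueness, the solutions have the form
$$za_+,\qquad\bar za_-,\qquad y'^1,\qquad y'^2,$$
where $a_\pm$ and $y'^b$ are real regular functions and $a_\pm>0$ near the centre. Set
$$z'=z\sqrt{a_+a_-},\qquad\lambda=\frac1{2\kappa}\log\frac{a_+}{a_-}.$$
Then $(z',y')$ is an $O(2)$-equivariant chart near the centre, and
$$za_+=e^{\kappa\lambda}z',\qquad\bar za_-=e^{-\kappa\lambda}\bar z' .$$

Replace $A$ by $A'=A+d\lambda$, and denote the resulting tensor and Laplacian by $\mathsf g'$ and $\Box'$. On functions proportional to $e^{i\omega\tau}$, the form $A$ enters $\Box$ only through the covariant derivative $d+\omega A$. Hence $\Box'=e^{-\omega\lambda}\,\Box\,e^{\omega\lambda}$ on such functions. Taking $\omega=\pm\kappa$ and $\omega=0$ shows that the real coordinates $\mathrm{Re}\,z'$, $\mathrm{Im}\,z'$, $y'^1$, $y'^2$ are harmonic for $\mathsf g'$.

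In these coordinates, $\mathrm{Ric}(\mathsf g')=\Lambda\mathsf g'$ expresses
$$\mathsf g'^{\mu\nu}\partial_\mu\partial_\nu\mathsf g'_{\rho\sigma}$$
as a rational function of $\mathsf g'$ and its first derivatives. Near the centre, $\mathsf g'^{\mu\nu}p_\mu p_\nu\neq0$ for all real $p\neq0$. The real and imaginary parts thus form an analytic elliptic system, and $\mathsf g'$ is analytic.

It follows that $N^2=\mathsf g'(\partial_\tau,\partial_\tau)$ and $N^2A'=\mathrm{Im}\,\mathsf g'(\partial_\tau,\cdot)$ are analytic. By invariance, they are analytic in $(|z'|^2,y')$. Dividing by $N^2$, which is $|z'|^2$ times a positive analytic function, shows that $A'$ is analytic. Therefore $F=dA'$ and $g=\mathrm{Re}\,\mathsf g'+N^2A'^2$ are analytic.

Isothermal coordinates on $\Sigma$ and the normal exponential map of $g$ are then analytic as well. Finally, $O(2)$-invariance shows that $\gamma_s$, $\nu$ and $F$ are analytic in $(s,y)$ on the Gaussian collar. ∎
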